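\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Hn}[1]{\mathcal{H}^n|_{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dv}{div}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rectifiability and density bounds from $\alpha$ numbers alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
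A Radon measure on $\R^d$ is known to be $n$-rectifiable if the square functions of its $\alpha$ numbers and of its $\beta_2$ numbers are both finite almost everywhere. We determine what the first condition gives without the second. It forces the $n$-dimensional density to exist and be finite, and the measure is rectifiable exactly where this density is positive. The main tool is a pointwise inequality, valid for all Radon measures, which bounds the density ratios in terms of the two truncated square functions. We also find all exponents for which Dini conditions on $\alpha^s$ and $\beta_p^q$ imply rectifiability. Finally, we show that a set of finite $\mathcal H^n$ measure is rectifiable if and only if the square function of its homogeneous $\alpha$ numbers is finite almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le n\le d$. A Radon measure $\mu$ on $\R^d$ is called $n$-rectifiable if $\mu\ll\mathcal H^n$ and some countable union of Lipschitz images of $\R^n$ has full $\mu$-measure. A set $E$ is called $n$-rectifiable if $\Hn{E}$ is. For any Radon measure $\mu$ there is a largest Borel set $R_\mu$, unique up to $\mu$-null sets, on which $\mu$ is rectifiable.

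We write $\Theta_\mu(x,r)=\mu(B(x,r))/r^n$, and denote by $\Theta^{n,*}(x,\mu)$, $\Theta^n_*(x,\mu)$ and $\Theta^n(x,\mu)$ the upper limit, lower limit and limit of this ratio as $r\to0$. At $\mu$-a.e.\ point of $R_\mu$ the limit exists and is positive and finite; see \cite[Chapter 16]{Mat}.

D\k{a}browski \cite{Dab} deduced rectifiability from the finiteness of two square functions. Our purpose is to find out what the first of them does by itself, and how much of the second is needed.

\subsection{\texorpdfstring{$\beta$ and $\alpha$}{beta and alpha} coefficients}
The $\beta$ numbers go back to Jones \cite{Jon} and to David and Semmes \cite{DS}, and the $\alpha$ numbers to Tolsa \cite{T09}. We use the normalizations of \cite{Dab}. For an open ball $B$ let $\lip_1(B)$ be the set of $1$-Lipschitz functions supported in $B$, and let
\[
F_B(\mu,\nu)=\sup_{\varphi\in\lip_1(B)}\Big|\int\varphi\,d\mu-\int\varphi\,d\nu\Big|.
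\]
For $1\le p<\infty$ put
\begin{align*}
\alpha_\mu(x,r)&=\inf_{c\ge0,\,L}\frac{F_{B(x,r)}(\mu,c\Hn{L})}{r\,\mu(B(x,3r))},\\
\beta_{\mu,p}(x,r)^p&=\inf_L\frac1{\mu(B(x,3r))}\int_{B(x,r)}\Big(\frac{\dist(y,L)}{r}\Big)^p\,d\mu(y),
\end{align*}
where $L$ ranges over all $n$-planes. Requiring $L$ to meet $B(x,r)$ would not change $\beta_{\mu,p}$. Both coefficients are at most $1$. Their \emph{homogeneous} versions $\alpha^h_\mu$ and $\beta^h_{\mu,p}$ are obtained by replacing $\mu(B(x,3r))$ with $r^n$. We abbreviate
\[
J_\alpha(x)=\int_0^1\alpha_\mu(x,r)^2\,\frac{dr}r,\qquad J_\beta(x)=\int_0^1\beta_{\mu,2}(x,r)^2\,\frac{dr}r .
\]

\begin{theoremalph}[{\cite[Theorem 1.1]{Dab}}]\label{thm:A}
If $J_\alpha<\infty$ and $J_\beta<\infty$ $\mu$-a.e., then $\mu$ is $n$-rectifiable.
\end{theoremalph}

Both hypotheses are necessary, by Tolsa \cite{T15}. The other known complement to the $\alpha$ condition is pointwise doubling:
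\begin{equation}\label{eq:doubling}
\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty .
\end{equation}

\begin{theoremalph}[{Azzam, Tolsa and Toro \cite[Theorem I]{ATT}}]\label{thm:B}
If $J_\alpha(x)<\infty$ and \eqref{eq:doubling} hold at all points of a Borel set $E$, then $\mu|_E$ is $n$-rectifiable.
\end{theoremalph}

In \cite{ATT} the $\alpha$ numbers are normalized by $\mu(B(x,r))$, which makes no difference under \eqref{eq:doubling}. Earlier results of this kind are in \cite{ADT} for doubling measures and in \cite{Orp} for $n=d=1$. For measures of positive lower density see also \cite{CGTW}. An example in \cite{ATT}, of density zero, shows that $J_\alpha<\infty$ does not imply rectifiability.

For $\beta_2$ numbers no doubling is needed, only weak information on densities.

\begin{theoremalph}[\cite{AT,ENV1}]\label{thm:C}
Suppose that for $\mu$-a.e.\ $x$ we have $\Theta^{n,*}(x,\mu)>0$, $\Theta^n_*(x,\mu)<\infty$ and $\int_0^1\beta^h_{\mu,2}(x,r)^2\frac{dr}r<\infty$. Then $\mu$ is $n$-rectifiable.
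\end{theoremalph}

\subsection{The \texorpdfstring{$\alpha$}{alpha} condition by itself}
Our first result shows that vanishing density is the only obstruction to rectifiability when $J_\alpha<\infty$. It also replaces $\beta_2^2$ in Theorem \ref{thm:A} by the weak-type coefficient
\[
\omega_{\mu,\delta}(x,r)=\inf_L\frac{\mu(\{y\in B(x,r):\dist(y,L)\ge\delta r\})}{\mu(B(x,6r))},
\]
which ignores all the mass lying in a thick slab.

\begin{theorem}\label{thm:main}
Let $\mu$ be a Radon measure on $\R^d$ and let $0<\delta<1/2$. For $\mu$-a.e.\ $x$ with $J_\alpha(x)<\infty$, the density $\Theta^n(x,\mu)$ exists and is finite, and the following are equivalent:
\begin{itemize}
\item[(a)] $x\in R_\mu$;
\item[(b)] $\Theta^{n,*}(x,\mu)>0$;
\item[(c)] $J_\beta(x)<\infty$;
\item[(d)] $\int_0^1\omega_{\mu,\delta}(x,r)\,\frac{dr}r<\infty$;
\item[(e)] $\mu$ satisfies \eqref{eq:doubling} at $x$.
\end{itemize}
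\end{theorem}

The implication (e)$\Rightarrow$(a) is Theorem \ref{thm:B}, which we use. The implication (c)$\Rightarrow$(a) contains Theorem \ref{thm:A}, which we do not use. The new assertions are the existence of the density and the sufficiency of (b) and of (d). Condition (d) gives the full range of exponents in Theorem \ref{thm:A}, which is the case $s=p=q=2$ below.

\begin{theorem}\label{thm:range}
Let $n<d$, $1\le p<\infty$ and $0<q,s<\infty$. The condition
\begin{equation}\label{eq:spq}
\int_0^1\big(\alpha_\mu(x,r)^s+\beta_{\mu,p}(x,r)^q\big)\,\frac{dr}r<\infty\qquad\text{for $\mu$-a.e.\ $x$}
\end{equation}
implies $n$-rectifiability for all Radon measures on $\R^d$ if and only if
\[
s\le1,\qquad\text{or}\qquad s\le2\ \text{ and }\ q\le p .
\]
Moreover, Theorem \ref{thm:main} is false for $\delta\ge1/2$.
\end{theorem}

The sufficiency of (b) comes from an inequality that requires no hypothesis on the measure.

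\begin{theorem}\label{thm:ineq}
There is a constant $C$, depending only on $n$, with the following property. If $\mu$ is any Radon measure on $\R^d$, then for $\mu$-a.e.\ $x$ there is $C_x<\infty$ such that for all $0<r<1$
\[
\Theta_\mu(x,r)\le C_x\exp\Big(C\int_r^1\alpha_\mu(x,s)^2\,\frac{ds}s-\frac14\int_r^1\beta_{\mu,2}(x,s)^2\,\frac{ds}s\Big).
\]
\end{theorem}

Thus, where $J_\alpha$ is finite, the $\beta_2$ square function can diverge only at the price of an exponential decay of the density.

\subsection{Homogeneous \texorpdfstring{$\alpha$}{alpha} coefficients}
Homogeneous coefficients carry little information at scales of low density. It turns out that such scales may be disregarded, and so may scales of high density. For $M>1$ let
\[
I_M(x)=\{r\in(0,1): M^{-1}\le\Theta_\mu(x,r)\le M\}.
\]

\begin{theorem}\label{thm:hom}
Let $\mu$ be a Radon measure on $\R^d$, and let $E$ be the set of $x\in\supp\mu$ such that
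\[
\int_{I_M(x)}\alpha_\mu(x,r)^2\,\frac{dr}r<\infty\qquad\text{for every }M>1 .
\]
Then $\Theta^n(x,\mu)$ exists in $[0,\infty]$ for $\mu$-a.e.\ $x\in E$, and $\mu$ is $n$-rectifiable on the part of $E$ where the density is positive and finite. Moreover, $\mu$-a.e.\ $x$ satisfying
\begin{equation}\label{eq:hom}
\int_0^1\alpha^h_\mu(x,r)^2\,\frac{dr}r<\infty
\end{equation}
belongs to $E$ and has finite density.
\end{theorem}

Tolsa \cite[Lemma 2.1]{T15} proved that, for a finite measure $\mu$, condition \eqref{eq:hom} holds at $\mathcal H^n$-a.e.\ point of any $n$-dimensional Lipschitz graph. Hence it holds $\mu$-a.e.\ on $R_\mu$. Since sets of finite measure have positive upper density almost everywhere \cite[Theorem 6.2]{Mat}, we obtain the following converse to his result.

\begin{cor}\label{cor:sets}
Let $n<d$. For every Radon measure $\mu$ on $\R^d$, the set $R_\mu$ agrees up to a null set with the set of points where $\Theta^{n,*}(x,\mu)>0$ and \eqref{eq:hom} holds. In particular, a Borel set $E$ with $\mathcal H^n(E)<\infty$ is $n$-rectifiable if and only if $\mu=\Hn{E}$ satisfies \eqref{eq:hom} almost everywhere.
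\end{cor}

This is the counterpart of Theorem \ref{thm:C} for $\alpha$ numbers. The corresponding statement for $\beta^h_p$ numbers with $p<2$ is false \cite{T19}, although $\alpha$ numbers are, like $\beta_1$ numbers, of $L^1$ type.

\section{Sketch of the proof}

We construct no Lipschitz graph. Instead we follow the logarithm of a smoothed density ratio as the radius decreases. Section \ref{sec:estimates} collects elementary estimates. In Section \ref{sec:main lemma} we state the main lemma and deduce Theorems \ref{thm:ineq} and \ref{thm:hom} from it. The lemma says that, at a doubling scale, the increment of the logarithm is at most an oscillating term, plus $C\alpha^2$, minus $\frac14\beta_2^2$. Non-doubling scales do no harm, since the density drops sharply near them.

The main lemma is proved in Sections \ref{sec:one scale} and \ref{sec:maximal}. The first uses the computation behind the monotonicity formula for stationary varifolds \cite{All}. It exhibits the oscillating term as a sum of localized tangential divergences. Each has size $\alpha$, but its $\mu$-average has size $\alpha^2$. The second shows that sums of such functions behave like martingales. For this we borrow from probability the pathwise use of the running maximum, as in \cite{AY,ABPST}. In the case $n=d=1$, a link between $\alpha$ numbers and dyadic martingales appears in \cite{Orp}.

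In Section \ref{sec:doubling} we show that a failure of doubling places the point, infinitely often, at a definite distance from an almost flat piece of $\mu$. A Borel--Cantelli argument then gives (d)$\Rightarrow$(e), and Theorem \ref{thm:main} follows. Section \ref{sec:examples} contains the examples for Theorem \ref{thm:range}.

\subsection*{Notation}
Balls are open. A ball $B$ has center $z(B)$ and radius $r(B)$, and $\lambda B=B(z(B),\lambda r(B))$. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. In Sections \ref{sec:estimates}--\ref{sec:maximal} constants depend only on $n$ and on a doubling parameter $\Lambda$, unless stated otherwise. In Section \ref{sec:examples} they may depend on the dimensions and the exponents. We usually drop the subscript $\mu$.

\section{Estimates of \texorpdfstring{$\alpha$ and $\beta$}{alpha and beta} coefficients}\label{sec:estimates}

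\begin{lemma}\label{lem:omega}
For $0<\delta<1$ and $x\in\supp\mu$,
\[
\omega_\delta(x,r)\le\delta^{-p}\beta_p(x,r)^p\qquad\text{and}\qquad\omega_\delta(x,r)\le6\delta^{-1}\alpha(x,2r).
\]
\end{lemma}

\begin{proof}
The first bound is Chebyshev's inequality. For the second, let $0\le\zeta\le1$ be $2/r$-Lipschitz, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$. The function $\zeta\min(r,\dist(\cdot,L))$ is $3$-Lipschitz and vanishes on $L$. Hence, for every $c\ge0$,
\[
\delta r\,\mu(\{y\in B(x,r):\dist(y,L)\ge\delta r\})\le3F_{B(x,2r)}(\mu,c\Hn{L}).\qedhere
\]
\end{proof}

We call a ball $B$ \emph{$\Lambda$-doubling} if $0<\mu(100B)\le\Lambda\mu(\frac14B)$. For such a ball, of radius $\rho\le1$, set
\[
a_B=\rho+\inf_{c\ge0,\,L}\frac{F_{10B}(\mu,c\Hn{L})}{\rho\,\mu(B)} ,
\]
and choose $c_B$ and $L_B$ so that
\begin{equation}\label{eq:aB}
F_{10B}(\mu,c_B\Hn{L_B})\le a_B\,\rho\,\mu(B).
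\end{equation}
Let $P_B$ be the orthogonal projection onto the linear subspace parallel to $L_B$. The next estimates are of a standard kind; compare \cite{T09} and \cite[Section 3]{ATT}.

\begin{lemma}\label{lem:planes}
Let $B,B'$ be $\Lambda$-doubling balls of radius $\rho\le1$.
\begin{itemize}
\item[(a)] If $x\in2B$ and $16\rho\le s\le32\rho$, then $a_B\le\rho+32\Lambda\,\alpha(x,s)$. In particular, $a_B\lesssim1$.
\item[(b)] If $B\cap B'\ne\varnothing$, then $\|P_B-P_{B'}\|\lesssim a_B+a_{B'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $10B\subset B(x,s)$ and $B(x,3s)\subset100B$.

In (b) we may assume $a_B,a_{B'}\le1/2$. The function $\theta=(2\rho-|\cdot-z(B)|)_+$ is at least $\rho$ on $B$, so \eqref{eq:aB} gives $c_B\int\theta\,d\Hn{L_B}\ge\rho\mu(B)/2$. Thus $L_B$ meets $2B$, and $c_B\rho^n\gtrsim\mu(B)$. Likewise $L_{B'}$ meets $2B'$. The function
\[
y\mapsto(4-|y-z(B)|/\rho)_+\dist(y,L_{B'})
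\]
is therefore $12$-Lipschitz. It is supported in $10B\cap10B'$ and vanishes on $L_{B'}$. Using \eqref{eq:aB} for both balls, and $\mu(B')\le\Lambda\mu(B)$, we get
\[
c_B\int_{L_B\cap3B}\dist(y,L_{B'})\,d\mathcal H^n(y)\lesssim(a_B+a_{B'})\,\rho\,\mu(B).
\]
Take $y_0\in L_B\cap2B$. For $v$ parallel to $L_B$ we have
\[
2|v-P_{B'}v|\le\dist(y_0+v,L_{B'})+\dist(y_0-v,L_{B'}).
\]
Averaging over such $v$ with $|v|<\rho$ yields $\|(I-P_{B'})P_B\|\lesssim a_B+a_{B'}$. The same holds with the balls interchanged, and $P_B-P_{B'}=(I-P_{B'})P_B-P_{B'}(I-P_B)$.
\end{proof}

\section{Main Lemma}\label{sec:main lemma}

Theorems \ref{thm:ineq} and \ref{thm:hom} are local, so until the end of Section \ref{sec:maximal} we assume that $\mu$ is finite. Let $\rho_k=2^{-k-4}$ for $k\in\mathbb Z$, and let $\phi(z)=(1-|z|^2)_+^4$, which is a $C^3$ function. Define
\[
m_r(x)=\int\phi\Big(\frac{x-y}r\Big)\,d\mu(y),\qquad u_k(x)=\log\frac{m_{8\rho_k}(x)}{(8\rho_k)^n},
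\]
the latter for $x\in\supp\mu$. Since $\phi\ge1/4$ on $B(0,1/2)$,
\begin{equation}\label{eq:m}
\tfrac14\,\mu(B(x,r/2))\le m_r(x)\le\mu(B(x,r)).
\end{equation}
In particular,
\begin{equation}\label{eq:u and mass}
\mu(B(x,\rho_k/4))\ge(\rho_k/4)^ne^{u_{k+5}(x)},\qquad\mu(B(x,100\rho_k))\le4(256\rho_k)^ne^{u_{k-5}(x)}.
\end{equation}
As $m_r$ is nondecreasing in $r$, we also have
\begin{equation}\label{eq:step}
\xi_k:=u_{k+1}-u_k\le n .
\end{equation}

\begin{lemma}\label{lem:main}
Let $\Lambda\ge1$. For each $k\ge1$ let $G_k$ be a set of points $z$ for which $B(z,\rho_k)$ is $\Lambda$-doubling. Then there are Borel functions $f_k$ and $\gamma_k\ge0$ on $\supp\mu$ with the following properties.
\begin{itemize}
\item[(a)] If $x\in G_k$, then
\[
\xi_k(x)+\frac14\int_{2\rho_k}^{4\rho_k}\beta_2(x,s)^2\,\frac{ds}s\le f_k(x)+\gamma_k(x).
\]
\item[(b)] For all $x$ we have $|f_k(x)|\le1+\gamma_k(x)$ and
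\[
\gamma_k(x)\lesssim\rho_k^2+\int_{16\rho_k}^{32\rho_k}\alpha(x,s)^2\,\frac{ds}s .
\]
Also, $\gamma_k(x)=0$ unless $\dist(x,G_k)<2\rho_k$.
\item[(c)] For $\mu$-a.e.\ $x$ we have $\sup_N\sum_{k=1}^N(f_k(x)-\gamma_k(x))<\infty$.
\item[(d)] The series $\sum_kf_k(x)$ converges for $\mu$-a.e.\ $x$ with $\sum_k\gamma_k(x)<\infty$.
\end{itemize}
\end{lemma}

We first derive the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:ineq} using Lemma \ref{lem:main}]
Let $K=10(n+2)$ and $\Lambda=4\cdot2^{10n}e^{10K}$. Let $G_k$ consist of all $z$ for which $B(z,\rho_k)$ is $\Lambda$-doubling. Fix $x\in\supp\mu$ satisfying (c), and put
\[
e_k=\xi_k(x)+\frac14\int_{2\rho_k}^{4\rho_k}\beta_2(x,s)^2\,\frac{ds}s-f_k(x)-\gamma_k(x).
\]
By (b) and $\beta_2\le1$, we always have $e_k\le\xi_k(x)+2\le n+2$.

Call $j$ \emph{steep} if $\xi_j(x)<-K$. Call $k$ \emph{irregular} if some $j\in[k-5,k+4]$ is steep. If $k$ is not irregular, then $u_{k-5}(x)-u_{k+5}(x)\le10K$. So $x\in G_k$ by \eqref{eq:u and mass}, and $e_k\le0$ by (a).

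Suppose that $[1,N]$ contains $\ell$ steep indices. Then it contains at most $10\ell+9$ irregular ones, including the steep ones. For a steep index, $e_k\le(n+2)-K$. Therefore
\[
\sum_{k=1}^Ne_k\le(n+2)(10\ell+9)-K\ell=9(n+2).
\]
By (c) and then (b), with $C_x$ independent of $N$ and changing between occurrences,
\[
u_{N+1}(x)+\frac14\int_{2\rho_N}^{4\rho_1}\beta_2(x,s)^2\,\frac{ds}s\le C_x+2\sum_{k=1}^N\gamma_k(x)\le C_x+C\int_{16\rho_N}^1\alpha(x,s)^2\,\frac{ds}s .
\]
If $\rho_N<r\le2\rho_N$, then $\Theta_\mu(x,r)\le4^{n+1}e^{u_{N+1}(x)}$ by \eqref{eq:m}. Since $\beta_2\le1$, changing the limits of the left integral to $r$ and $1$ costs a bounded amount. This proves the theorem for $r\le2\rho_1$, and larger radii are absorbed by $C_x$. Note that $\Lambda$, and hence $C$, depends only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom} using Lemma \ref{lem:main}]
For each integer $M\ge2$ apply the lemma with $\Lambda=M^2$ and
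\[
G_k^M=\{z:\mu(B(z,\rho_k/4))\ge\rho_k^n/M,\ \ \mu(B(z,100\rho_k))\le M\rho_k^n\}.
\]
Denote the resulting functions by $f_k^M$ and $\gamma_k^M$. If $\dist(x,G^M_k)<2\rho_k$, then $(16\rho_k,32\rho_k)\subset I_{32^nM}(x)$. So (b) gives $\sum_k\gamma_k^M<\infty$ on $E$. By (d), for $\mu$-a.e.\ $x\in E$ the series $\sum_k(f^M_k(x)+\gamma^M_k(x))$ converges for every $M$. Fix such a point $x$.

We claim that $u_k=u_k(x)$ tends to $-\infty$, tends to $+\infty$, or is bounded. If not, there is $t\in\R$ with $\liminf u_k<t$ and $\limsup u_k>t+12n$. Then there are arbitrarily large $i<j$ such that
\[
u_i<t,\qquad u_j>t+12n,\qquad t\le u_k\le t+12n\quad\text{for }i<k<j .
\]
By \eqref{eq:step} we have $j-i>12$, $u_{i+6}<t+6n$ and $u_{j-5}>t+7n$. By \eqref{eq:u and mass} there is $M$, depending only on $t$ and $n$, such that $x\in G^M_k$ whenever $i+6\le k\le j-6$. Now (a) gives
\[
n<u_{j-5}-u_{i+6}\le\sum_{k=i+6}^{j-6}\big(f^M_k(x)+\gamma^M_k(x)\big).
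\]
This is impossible for large $i$, and the claim follows.

By \eqref{eq:m}, the first two cases mean that $\Theta^n(x,\mu)$ equals $0$ or $\infty$. In the third case $0<\Theta^n_*(x,\mu)\le\Theta^{n,*}(x,\mu)<\infty$. Then \eqref{eq:doubling} holds, and $J_\alpha(x)<\infty$ because some $I_M(x)$ contains all small radii. By Theorem \ref{thm:B}, $\mu$ is rectifiable on the set of these points, so the density exists almost everywhere there too.

Finally, $\alpha^h(x,r)\ge\Theta_\mu(x,r)\,\alpha(x,r)$. Hence \eqref{eq:hom} implies $x\in E$ for $x\in\supp\mu$. If in addition $\Theta^n(x,\mu)=\infty$, then $J_\alpha(x)<\infty$. By Theorem \ref{thm:ineq} such points form a null set.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:ineq}, including that of Lemma \ref{lem:main}, never uses that $d$ is finite. So the theorem holds for Borel measures on a separable Hilbert space that are finite on bounded sets. Theorem \ref{thm:C} is also true in Hilbert space \cite{ENV2}. Consequently, such a measure is $n$-rectifiable if $J_\alpha<\infty$ and $\Theta^{n,*}>0$ almost everywhere: Theorem \ref{thm:ineq} then gives $\Theta^{n,*}<\infty$ and $J_\beta<\infty$, and hence all the hypotheses of Theorem \ref{thm:C}.
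\end{remark}

\section{Construction of the functions \texorpdfstring{$f_k$}{fk}}\label{sec:one scale}

We now begin the proof of Lemma \ref{lem:main}.

\subsection{Balls and partitions of unity}
Let $Z_k$ be a maximal $\rho_k/2$-separated subset of $G_k$. Put $\F_k=\{B(z,\rho_k):z\in Z_k\}$ and $\F=\bigcup_{k\ge1}\F_k$. The balls $\frac14B$, $B\in\F_k$, are disjoint and have positive measure, so $\F$ is countable. Moreover,
\begin{equation}\label{eq:overlap}
\text{a ball of radius $10\rho_k$ contains at most $\Lambda$ points of $Z_k$.}
\end{equation}
Indeed, given finitely many such points, apply the doubling property to the one for which $\mu(B(z,\rho_k/4))$ is smallest.

For $B\in\F_k$ take a smooth radial bump $0\le\widetilde\chi_B\le1$ which equals $1$ on $\frac23B$, is supported in $\frac34B$, and satisfies $|\nabla^j\widetilde\chi_B|\lesssim\rho_k^{-j}$ for $j\le2$. Fix a smooth positive function $\vartheta$ on $[0,\infty)$ with $\vartheta(t)=1/t$ for $t\ge1$, and let
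\[
\chi_B=\widetilde\chi_B\cdot\vartheta\Big(\sum_{B'\in\F_k}\widetilde\chi_{B'}\Big).
\]
Then $|\nabla^j\chi_B|\lesssim\rho_k^{-j}$ for $j\le2$, and $\sum_{B\in\F_k}\chi_B=1$ on an open set containing $G_k$.

\subsection{Localized divergences}
In the integrals below, $z=(x-y)/r$. Define the vector field
\[
W_r(x)=\int\phi(z)\,(x-y)\,d\mu(y).
\]

\begin{lemma}\label{lem:small}
Let $B\in\F_k$, $\rho=\rho_k$, $x\in B$ and $4\rho\le r\le8\rho$. Then, for $j=0,1,2$,
\begin{gather}
m_r(x)\approx\mu(B),\qquad|\nabla^jm_r(x)|\lesssim\rho^{-j}\mu(B),\label{eq:m bounds}\\
|\nabla^j(P_BW_r)(x)|\lesssim a_B\,\rho^{1-j}\mu(B),\qquad|P_B\nabla m_r(x)|\lesssim a_B\,\rho^{-1}\mu(B).\label{eq:W bounds}
\end{gather}
\end{lemma}

\begin{proof}
Since $B\subset B(x,r/2)$ and $\overline{B(x,r)}\subset10B$, \eqref{eq:m bounds} follows from \eqref{eq:m} and doubling.

Let $e$ be a unit vector parallel to $L_B$. By symmetry, both $\phi(z)\langle e,x-y\rangle$ and $\partial_e\phi(z)$ have integral zero with respect to $d\Hn{L_B}(y)$, and this is so for every $x\in\R^d$. The same is then true for the derivatives of the first function with respect to $x$. As a function of $y$, a derivative of order $j\le2$ is supported in $10B$ and has Lipschitz constant $\lesssim\rho^{-j}$. So \eqref{eq:aB} gives the first bound in \eqref{eq:W bounds}. The second follows in the same way from the test function $r^{-1}\partial_e\phi(z)$, whose Lipschitz constant is $\lesssim\rho^{-2}$.
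\end{proof}

For $B\in\F_k$ and $\rho=\rho_k$ define
\[
\eta_B=\int_{4\rho}^{8\rho}\dv\Big(\chi_B\,\frac{P_BW_r}{m_r}\Big)\,\frac{dr}r .
\]
The field in parentheses is supported in $B$ and is parallel to $L_B$. So its divergence involves only the $n$ derivatives along $L_B$, and $\int\eta_B\,d\Hn{L_B}=0$. Lemma \ref{lem:small} gives $\lip(\eta_B)\lesssim a_B/\rho$. Using \eqref{eq:aB} once more,
\[
\Big|\int\eta_B\,d\mu\Big|\le\lip(\eta_B)\,F_{10B}(\mu,c_B\Hn{L_B})\lesssim a_B^2\,\mu(B).
\]
Thus, if $b_B=C_1a_B$ with $C_1\ge1$ large enough, then
\begin{equation}\label{eq:admissible}
\eta_B=0\text{ outside }B,\qquad\lip(\eta_B)\le\frac{b_B}{r(B)},\qquad\Big|\int\eta_B\,d\mu\Big|\le b_B^2\,\mu(B).
\end{equation}
These conditions imply $|\eta_B|\le b_B$. Set
\begin{equation}\label{eq:fg}
f_k=\sum_{B\in\F_k}\eta_B,\qquad g_k=\sum_{B\in\F_k}b_B^2\,\one_{2B},
\end{equation}
and let $\gamma_k=C_2\,g_k$, where $C_2\ge\max(2,\Lambda)$ is fixed in the next subsection. By \eqref{eq:overlap} and the inequality $b\le\Lambda^{-1}+\Lambda b^2$, we have $|f_k|\le1+\gamma_k$. The rest of Lemma \ref{lem:main}(b) follows from \eqref{eq:overlap} and Lemma \ref{lem:planes}(a).

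\subsection{The increment of the density}
We prove Lemma \ref{lem:main}(a). Let $\psi(z)=8(1-|z|^2)_+^3$, so that $\nabla\phi(z)=-\psi(z)z$ and $\phi\le\psi$. If $P$ is an orthogonal projection of rank $n$, then
\[
r\,\partial_rm_r=\int\psi(z)|z|^2\,d\mu(y),\qquad\dv(PW_r)=n\,m_r-\int\psi(z)|Pz|^2\,d\mu(y).
\]
Consequently
\begin{equation}\label{eq:monotonicity}
-r\,\partial_r\log\frac{m_r}{r^n}=\frac{\dv(PW_r)}{m_r}-D(P),\qquad D(P):=\frac1{m_r}\int\psi(z)|z-Pz|^2\,d\mu(y).
\end{equation}
Here $r|z-Pz|$ is the distance from $y$ to an $n$-plane through $x$. Since $\psi\ge3$ on $B(0,1/2)$ and $m_r(x)\le\mu(B(x,3r/2))$,
\begin{equation}\label{eq:D}
D(P)\ge\tfrac34\,\beta_2(x,r/2)^2 .
\end{equation}

Fix $x\in G_k\cap\supp\mu$ and $r\in[4\rho,8\rho]$, where $\rho=\rho_k$. In the sums below, $B$ runs over the at most $\Lambda$ balls of $\F_k$ containing $x$. Let $a$ be the largest of their numbers $a_B$. Let $P_0$ be one of their projections $P_B$ for which $D(P_B)$ is smallest.

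Multiply \eqref{eq:monotonicity}, with $P=P_B$, by $\chi_B$ and sum over $B$. At $x$ we have $\sum_B\chi_B=1$ and $\sum_B\nabla\chi_B=0$, so the product rule gives
\begin{multline}\label{eq:expansion}
-r\,\partial_r\log\frac{m_r}{r^n}=\sum_B\dv\Big(\chi_B\frac{P_BW_r}{m_r}\Big)+\sum_B\chi_B\frac{\langle P_B\nabla m_r,P_BW_r\rangle}{m_r^2}\\
-\sum_B\frac{\langle\nabla\chi_B,(P_B-P_0)W_r\rangle}{m_r}-\sum_B\chi_BD(P_B).
\end{multline}
By Lemma \ref{lem:small}, the second sum is at most $Ca^2$ in absolute value. The last sum is at least $D(P_0)$. To treat the third sum, note that $|P_0W_r|\lesssim a\rho\,m_r$ by Lemma \ref{lem:small}, while the Cauchy--Schwarz inequality gives
\[
|W_r-P_0W_r|\le r\int\phi(z)|z-P_0z|\,d\mu(y)\le r\,m_r\,D(P_0)^{1/2}.
\]
By Lemma \ref{lem:planes}(b), the absolute value of the third sum is therefore at most
\[
Ca\big(a+D(P_0)^{1/2}\big)\le C'a^2+\tfrac12D(P_0).
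\]
Inserting these bounds and \eqref{eq:D} into \eqref{eq:expansion}, we obtain
\[
-r\,\partial_r\log\frac{m_r}{r^n}\le\sum_B\dv\Big(\chi_B\frac{P_BW_r}{m_r}\Big)+Ca^2-\frac14\,\beta_2(x,r/2)^2 .
\]
Integrate over $[4\rho,8\rho]$ against $dr/r$. The left side becomes $\xi_k(x)$ and the sum becomes $f_k(x)$. Since $a^2\le g_k(x)$, part (a) of Lemma \ref{lem:main} follows once $C_2$ is large enough.

\section{A maximal inequality}\label{sec:maximal}

Parts (c) and (d) of Lemma \ref{lem:main} are consequences of the next lemma, because $b_B\lesssim1$ and $\gamma_k=C_2g_k\ge2g_k$.

\begin{lemma}\label{lem:maximal}
For $B\in\F$, let $0\le b_B\le A$ be any numbers and $\eta_B$ any functions satisfying \eqref{eq:admissible}. Define $f_k$ and $g_k$ by \eqref{eq:fg}. Then
\begin{equation}\label{eq:maximal}
\int\sup_{N\ge0}\sum_{k=1}^N(f_k-2g_k)\,d\mu\le C(\Lambda,A)\,\mu(\R^d).
\end{equation}
Moreover, $\sum_kf_k$ converges $\mu$-a.e.\ on the set where $\sum_kg_k<\infty$.
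\end{lemma}

\begin{proof}
Constants here depend on $\Lambda$ and $A$, but not on the small parameter $\lambda>0$ chosen below. Let $\zeta_B$ be a $1/r(B)$-Lipschitz function with $\one_B\le\zeta_B\le\one_{2B}$, and put
\[
h_k=\sum_{B\in\F_k}(\eta_B-2b_B^2\zeta_B)\ge f_k-2g_k .
\]
By \eqref{eq:overlap}, we have $|h_k|\le C$, $h_k^2\le Cg_k$ and $\lip(h_k)\le C/\rho_k$. Starting from $T_0=0$, define
\[
T_k=\sum_{j=1}^kh_j,\qquad T_k^*=\max_{0\le j\le k}T_j,\qquad w_k=e^{\lambda(T_k-T_k^*)},\qquad U_k=\lambda T_k^*+w_k .
\]
We will show that $\int U_N\,d\mu\le\int U_0\,d\mu=\mu(\R^d)$ for all $N$. This gives $\int T_N^*\,d\mu\le\lambda^{-1}\mu(\R^d)$, and \eqref{eq:maximal} follows by monotone convergence.

\smallskip
\textbf{Step 1.} We have the pointwise inequality
\begin{equation}\label{eq:pathwise}
U_k-U_{k-1}\le w_{k-1}(e^{\lambda h_k}-1)\le\lambda w_{k-1}(h_k+\lambda h_k^2).
\end{equation}
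To see the first bound, let $v=T_k-T^*_{k-1}$, so that $e^{\lambda v}=w_{k-1}e^{\lambda h_k}$. If $v\le0$, there is equality. If $v>0$, then $U_k-U_{k-1}=\lambda v+1-w_{k-1}\le e^{\lambda v}-w_{k-1}$. The second bound holds as soon as $\lambda|h_k|\le1$.

\smallskip
\textbf{Step 2.} For $B\in\F_k$ let $w_B=w_{k-1}(z(B))$. For $j<k$ let $\F_j(B)$ be the family of $B'\in\F_j$ with $2B'\cap B\ne\varnothing$. It has at most $\Lambda$ members. Put
\[
o_B=\sum_{j<k}2^{j-k}\sum_{B'\in\F_j(B)}b_{B'}\le C .
\]
The function $T_{k-1}-T^*_{k-1}$ is the minimum over $i$ of the sums $\sum_{i<j<k}h_j$. Its oscillation on $B$ is thus at most $Co_B$, and its Lipschitz constant is at most $C/\rho_k$. Hence
\begin{equation}\label{eq:w}
|w_{k-1}-w_B|\le C\lambda o_Bw_B\ \text{ on }B,\qquad e^{-C\lambda}\le\frac{w_{k-1}}{w_B}\le e^{C\lambda}\ \text{ on }3B .
\end{equation}
By \eqref{eq:admissible}, \eqref{eq:w} and doubling, for small $\lambda$ we get
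\begin{align*}
\int w_{k-1}\eta_B\,d\mu&\le(b_B^2+C\lambda b_Bo_B)\,w_B\mu(B),\\
\int w_{k-1}\zeta_B\,d\mu&\ge\tfrac34\,w_B\mu(B),\\
\int w_{k-1}h_k^2\,d\mu&\le C\sum_{B\in\F_k}b_B^2\,w_B\mu(B).
\end{align*}
Summing \eqref{eq:pathwise} over $k\le N$ now yields
\begin{equation}\label{eq:sum}
\frac1\lambda\int(U_N-U_0)\,d\mu\le\sum_{k\le N}\sum_{B\in\F_k}\Big(-\frac12b_B^2+C\lambda b_B^2+C\lambda o_B^2\Big)w_B\mu(B).
\end{equation}
All sums converge absolutely, since $\sum_{B\in\F_k}\mu(B)\le\Lambda\mu(\R^d)$.

\smallskip
\textbf{Step 3.} By the Cauchy--Schwarz inequality,
\[
o_B^2\le C\sum_{j<k}2^{j-k}\sum_{B'\in\F_j(B)}b_{B'}^2 .
\]
If $B'\in\F_j(B)$, then $B\subset3B'$. Since $w_i\le e^{\lambda h_i}w_{i-1}$ for every $i$, \eqref{eq:w} applied to $B'$ gives $w_B\le Ce^{C\lambda(k-j)}w_{B'}$. Also, for fixed $B'$ and $k$, the balls $B\in\F_k$ inside $3B'$ satisfy $\sum\mu(B)\le\Lambda\mu(3B')\le\Lambda^2\mu(B')$. Therefore
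\[
\sum_{k\le N}\sum_{B\in\F_k}o_B^2\,w_B\mu(B)\le C\sum_{i\ge1}2^{-i}e^{C\lambda i}\sum_{j\le N}\sum_{B'\in\F_j}b_{B'}^2\,w_{B'}\mu(B').
\]
For small $\lambda$ the series in $i$ is at most $2$, and the right side of \eqref{eq:sum} is nonpositive. This proves \eqref{eq:maximal}.

\smallskip
\textbf{Step 4.} It remains to prove convergence. Fix $t\ge1$ and an integer $l$. Replace the pair $(\eta_B,b_B)$ by $(\pm t\eta_B,tb_B)$ if $B\in\F_k$ with $k>l$ and $tb_B\le1$, and by $(0,0)$ otherwise. For either sign, the new data satisfy the hypotheses with $A=1$. Let $S_l$ be the sum of the two resulting suprema in \eqref{eq:maximal}. Then $\int S_l\,d\mu\le C\mu(\R^d)$, with $C$ independent of $t$ and $l$.

Let $X=\{\sum_kg_k<\infty\}$. If $x\in X$ and $l$ is large, then every $B\in\F_k$ with $k>l$ and $x\in2B$ satisfies $tb_B\le1$. So
\[
\Omega_l(x):=\sup_{N>l}\Big|\sum_{k=l+1}^Nf_k(x)\Big|\le\frac{S_l(x)}t+2t\sum_{k>l}g_k(x).
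\]
Fatou's lemma gives $\int_X\liminf_l\Omega_l\,d\mu\le Ct^{-1}\mu(\R^d)$. As $t$ is arbitrary, $\liminf_l\Omega_l=0$ almost everywhere on $X$. This is the Cauchy criterion for $\sum_kf_k$.
\end{proof}

The proof of Lemma \ref{lem:main}, and so of Theorems \ref{thm:ineq} and \ref{thm:hom}, is complete.

\section{Pointwise doubling}\label{sec:doubling}

We first describe how \eqref{eq:doubling} can fail. In this section $K=2\cdot64^d$.

\begin{lemma}\label{lem:jump}
For $\mu$-a.e.\ $x$ such that $J_\alpha(x)<\infty$ and \eqref{eq:doubling} fails, there are radii $r_i\to0$ for which the measures
\[
\mu_i(S)=\frac{\mu(x+r_iS)}{\mu(B(x,r_i))}
\]
satisfy $\mu_i(B(0,64))\le K$ and converge weakly in $B(0,10)$ to $c\Hn{L}$, where $c>0$ and $0<\dist(0,L)\le1$.
\end{lemma}

\begin{proof}
Let $Q(r)=\mu(B(x,64r))/\mu(B(x,r))$. For $\mu$-a.e.\ $x$ we have $\liminf_{r\to0}\mu(B(x,r))/r^d>0$, and then $Q(8^{-j})\le K$ for infinitely many $j$. If \eqref{eq:doubling} fails, the sequence $Q(8^{-j})$ is also unbounded. So there are $r_i\to0$ with
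\[
Q(r_i)\le K<Q(r_i/8).
\]
Passing to a subsequence, $\mu_i$ converges weakly in $B(0,10)$ to a measure $\sigma$ with $\sigma(\overline{B(0,1)})\ge1$.

Since $J_\alpha(x)<\infty$, there are $s_i\in[10r_i,20r_i]$ with $\alpha(x,s_i)\to0$. As $3s_i<64r_i$, this provides $c_i$ and $L_i$ with $F_{B(0,10)}(\mu_i,c_i\Hn{L_i})\to0$. Hence $c_i\Hn{L_i}\to\sigma$ in $B(0,10)$. In particular, the planes $L_i$ eventually meet $B(0,2)$, and the $c_i$ are bounded. A further subsequence shows that $\sigma=c\Hn{L}$ in $B(0,10)$, with $c>0$ and $\dist(0,L)\le1$. If $L$ passed through $0$, we would have $Q(r_i/8)\to64^n<K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:BC}
Let $0<\delta<1/2$. Then \eqref{eq:doubling} holds at $\mu$-a.e.\ $x$ for which $J_\alpha(x)<\infty$ and $\int_0^1\omega_\delta(x,r)\frac{dr}r<\infty$.
\end{lemma}

\begin{proof}
It is enough to consider a bounded Borel set $E\subset\supp\mu$ on which $J_\alpha$ is finite and the integral of $\omega_\delta$ is bounded. Write
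\[
N(y,s,L)=\{z\in B(y,s):\dist(z,L)\ge\delta s\}.
\]
The map $L\mapsto\mu(N(y,s,L))$ is upper semicontinuous, so the infimum defining $\omega_\delta$ may be taken over a fixed dense sequence of planes. Taking the first suitable plane, we obtain a Borel choice $L_{y,s}$, for $y\in E$ and $0<s<1$, such that
\begin{equation}\label{eq:choice}
\mu(N(y,s,L_{y,s}))\le(\omega_\delta(y,s)+s)\,\mu(B(y,6s)).
\end{equation}
By Fubini's theorem, $\mu$-a.e.\ $x$ satisfies
\begin{equation}\label{eq:fubini}
\int_0^1\int_E\frac{\one_{N(y,s,L_{y,s})}(x)}{\mu(B(y,6s))}\,d\mu(y)\,\frac{ds}s<\infty .
\end{equation}

Suppose that \eqref{eq:doubling} fails on a subset of $E$ of positive measure. Then some $\mu$-density point $x$ of $E$ satisfies both \eqref{eq:fubini} and the conclusion of Lemma \ref{lem:jump}. Let $r_i,\mu_i,L$ be as in that lemma. Let $y_0$ be the point of $L$ nearest to $0$, and let $h=|y_0|\in(0,1]$. Choose $0<\varepsilon<1/10$ with $2\delta(1+3\varepsilon)<1$, and let $\mathcal W$ be the set of pairs $(y,s)$ with
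\[
|y-y_0|<\varepsilon h,\qquad(1+2\varepsilon)h\le s\le(1+3\varepsilon)h .
\]
For such pairs, $0\in B(y,s)\subset B(0,3)$ and $B(y,6s)\subset B(0,64)$. We claim that for large $i$,
\begin{equation}\label{eq:claim}
\dist(x,L_{x+r_iy,\,r_is})\ge\delta r_is\qquad\text{whenever }(y,s)\in\mathcal W,\ x+r_iy\in E .
\end{equation}

Otherwise, along a subsequence, there are such pairs $(y_i,s_i)$ for which the planes $L_i'=r_i^{-1}(L_{x+r_iy_i,\,r_is_i}-x)$ satisfy $\dist(0,L_i')<\delta s_i$. We may assume that $y_i\to y$, $s_i\to s$ and $L_i'\to L'$, so that $\dist(0,L')\le\delta s$. By \eqref{eq:choice},
\[
\mu_i(N(y_i,s_i,L_i'))\le\mu_i(N(y_i,s_i,L))+Kr_is_i\to0,
\]
because the sets $N(y_i,s_i,L)$ stay in a compact subset of $B(0,10)\setminus L$. It follows that
\[
\dist(z,L')\le\delta s\qquad\text{for all }z\in L\cap B(y,s).
\]
Indeed, otherwise a fixed neighborhood of some $z\in L$ would lie in $N(y_i,s_i,L_i')$ for all large $i$.

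The span of $L$ has dimension $n+1$, so it contains a unit vector $e$ orthogonal to $L'$. After changing the sign of $e$ if necessary, we can write $e=\cos\theta\,(y_0/h)+\sin\theta\,v$, where $0\le\theta\le\pi/2$ and $v$ is a unit vector parallel to $L$. The point $z=y_0+hv$ lies in $L\cap B(y,s)$, and so
\[
h\le h(\cos\theta+\sin\theta)=\langle z,e\rangle\le\dist(z,L')+\dist(0,L')\le2\delta s<h .
\]
This contradiction proves \eqref{eq:claim}.

By \eqref{eq:claim}, the radii between $(1+2\varepsilon)hr_i$ and $(1+3\varepsilon)hr_i$ contribute at least
\[
\frac1K\,\frac{\mu(E\cap B(x+r_iy_0,\varepsilon hr_i))}{\mu(B(x,r_i))}\,\log\frac{1+3\varepsilon}{1+2\varepsilon}
\]
to the integral \eqref{eq:fubini}. Since $x$ is a density point of $E$ and $\mu_i(B(0,64))\le K$, the middle factor tends to $c\,\mathcal H^n(L\cap B(y_0,\varepsilon h))>0$. As $r_i\to0$, this contradicts the convergence of \eqref{eq:fubini}.
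\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All implications are understood almost everywhere on $\{J_\alpha<\infty\}$. The implication (a)$\Rightarrow$(b) is classical. If (c) fails, then Theorem \ref{thm:ineq} gives $\Theta_\mu(x,r)\to0$, so (b)$\Rightarrow$(c). Next, (c)$\Rightarrow$(d) by Lemma \ref{lem:omega}, (d)$\Rightarrow$(e) by Lemma \ref{lem:BC}, and (e)$\Rightarrow$(a) by Theorem \ref{thm:B}. Where these conditions hold, the density exists and is finite by (a). Where they fail, it is zero by (b).
\end{proof}

\section{The range of exponents}\label{sec:examples}

We prove Theorem \ref{thm:range}. Suppose first that \eqref{eq:spq} holds with $s\le1$, or with $s\le2$ and $q\le p$. Since $\alpha\le1$ and $\beta_p\le1$, we have $J_\alpha<\infty$ almost everywhere, and one of $\alpha$ and $\beta_p^p$ is integrable against $dr/r$. Lemma \ref{lem:omega} gives condition (d) of Theorem \ref{thm:main} with $\delta=1/4$, so $\mu$ is rectifiable. The remaining cases are covered by two examples.

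\subsection{The cases \texorpdfstring{$s>1$, $q>p$, and $\delta\ge1/2$}{s>1, q>p, and delta at least 1/2}}
This example is a variant of the constructions with parallel segments in \cite{ATT,T19}. Let $h_k=4^{-k^2}$. Let $\nu$ be the law of $\sum_{k\ge1}\epsilon_kh_k$, where the $\epsilon_k\in\{0,1\}$ are independent and equal $1$ with probability $1/(k+1)$. On $\R^n\times\R\times\R^{d-n-1}$ put $\mu=\mathcal L^n\times\nu\times\delta_0$. Set
\[
H_k=\sum_{j>k}h_j,\qquad d_k=h_k-H_k>0 .
\]
The sequence $d_k$ decreases, and $H_k/d_{k+1}\le\min(2,1+C4^{-k})$.

A point of $\supp\nu$ determines its digits $\epsilon_k$, and $\prod_k\frac k{k+1}=0$. Hence $\nu$ has no atoms. It follows that $\Theta^n(x,\mu)=0$ everywhere, so $\mu$ is not rectifiable.

Let $x=(x',t,0)\in\supp\mu$ and $d_{k+1}<r\le d_k$. Let $I$ be the set of points of $\supp\nu$ whose first $k$ digits are those of $t$, and let $t_0=\min I$. Then $I\subset[t_0,t_0+H_k]$, and $I$ lies at distance at least $d_k$ from the rest of $\supp\nu$. So $B(x,r)$ meets only the layers of $\mu$ indexed by $I$. Since $H_k\le2r$, we have $\mu(B(x,3r))\gtrsim\nu(I)r^n$. By independence,
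\[
\int_I(\tau-t_0)\,d\nu(\tau)=\nu(I)\sum_{j>k}\frac{h_j}{j+1}\le\nu(I)\,\frac{H_k}k .
\]
Taking $L=\R^n\times\{t_0\}\times\{0\}$ and $c=\nu(I)$, we obtain
\[
\alpha(x,r)\lesssim\frac1k\,\frac{H_k}r,\qquad\beta_p(x,r)^p\lesssim\frac1k\Big(\frac{H_k}r\Big)^p .
\]
The integral in \eqref{eq:spq} is therefore $\lesssim1+\sum_k(k^{-s}+k^{-q/p})$, which is finite for $s>1$ and $q>p$. In particular, $J_\alpha<\infty$ on $\supp\mu$.

Now let $\delta\ge1/2$. If $H_k<r\le d_k$, the plane at height $t_0+H_k/2$ shows that $\omega_\delta(x,r)=0$. Hence
\[
\int_0^1\omega_\delta(x,r)\,\frac{dr}r\le C+\sum_k\log\frac{H_k}{d_{k+1}}<\infty .
\]
So the implication (d)$\Rightarrow$(a) of Theorem \ref{thm:main} fails for these $\delta$.

\subsection{The case \texorpdfstring{$s>2$}{s>2}}
Let $a_k=1/(2\sqrt k)$, and let $\nu$ be the Riesz product $\prod_{k\ge1}(1+a_k\cos4^kt)\,dt$ on $\R$. It is singular, because $\sum a_k^2=\infty$; see \cite[Chapter V, \S7]{Zyg}. The measure $\mu=\nu\times\mathcal L^{n-1}\times\delta_0$ lives on an $n$-plane and is singular with respect to $\mathcal H^n$. So it is not rectifiable, and all its $\beta$ numbers vanish.

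Write $\nu=\pi_k\nu_k$, where $\pi_k$ is the product of the first $k$ factors and $\nu_k$ is the Riesz product of the remaining ones. Then
\[
|\pi_k'/\pi_k|\le2\sum_{j\le k}a_j4^j\lesssim a_k4^k .
\]
The distribution $\nu_k-dt$ is the sum over $j>k$ of the trigonometric polynomials $a_j\cos(4^jt)\prod_{k<i<j}(1+a_i\cos4^it)$. The $j$-th of them has frequencies of modulus at least $\frac23\,4^j$, and the moduli of its coefficients add up to at most $a_j(3/2)^{j-k}$. Thus $\nu_k-dt=V_k'$ for a function with $\|V_k\|_\infty\lesssim a_k4^{-k}$.

Let $4^{-k-1}<r\le4^{-k}$, and let $\varphi$ be $1$-Lipschitz and vanish outside $(t-r,t+r)$. Integrating by parts,
\[
\Big|\int\varphi\,d\nu-\pi_k(t)\int\varphi\,d\tau\Big|\le\int|(\varphi\pi_k)'V_k|\,d\tau+\int|\varphi|\,|\pi_k-\pi_k(t)|\,d\tau\lesssim a_k\,r^2\,\pi_k(t).
\]
The choice $\varphi=(r-|\cdot-t|)_+$ shows that $\nu((t-r,t+r))\gtrsim r\,\pi_k(t)$ for large $k$. Integrating in the other $n-1$ variables, we conclude that $\alpha(x,r)\lesssim a_k$ for all $x\in\supp\mu$. Since $\sum_ka_k^s<\infty$ for $s>2$, condition \eqref{eq:spq} holds for all $p$ and $q$. This completes the proof of Theorem \ref{thm:range}.

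\end{document}
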